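\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\val}{\operatorname{val}}

\title{The Approximation Threshold for Packing Compact Subgraphs\\ in Planar Graphs Is Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the districting problem one packs disjoint connected subgraphs of constant radius $k$ so as to cover the largest total weight. Each subgraph must either reach a weight threshold or be balanced between two types of weight. On planar and apex-minor-free graphs, Chen, Chou, Dharangutte, Gao, Huang and Yu~\cite{CCD} gave an approximation factor of $h^{O(k^2)}$, where $h$ is the size of the excluded minor, and conjectured that there is a PTAS.

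We show that the right factor is $2$. For every fixed $k$ and $\eps>0$ we give a deterministic polynomial-time $(2+\eps)$-approximation on every apex-minor-free class. It handles both strong and weak radius and relaxes no constraint. For star districts it extends to every proper minor-closed class. Conversely, a $(2-\eps)$-approximation is NP-hard already on planar graphs of treewidth two, so the conjecture is false unless $\mathsf P=\mathsf{NP}$.

We also examine larger classes. On apex graphs, balanced districting with $k\ge2$ is NP-hard to approximate within any factor. Threshold districting with bounded strong radius has a constant-factor approximation on every class of bounded expansion, but for $k\ge3$ the constant must grow with the excluded minor.
\end{abstract}

\tableofcontents

\section{Introduction}

An instance of districting is a graph $G=(V,E)$ on $n$ vertices with nonnegative integer vertex weights. The task is to choose vertex-disjoint connected subgraphs, called \emph{districts}, that together cover as much weight as possible. Every district has to pass two tests.

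\paragraph{Compactness} All vertices of the district lie within $k$ hops of a center, for a constant $k$. The hops are counted inside the district (\emph{strong} radius) or in $G$ (\emph{weak} radius).

\paragraph{Composition} In the \emph{threshold} version, the population of the district is at least $B$. In the \emph{balanced} version there are two populations, and each makes up at least a $1/c$ fraction of the district.

\subsection{Motivation}

Dharangutte, Gao, Huang and Yu~\cite{DGHY} introduced the balanced problem as a model of political redistricting, where the graphs of interest are planar. They obtained an $O(\log n)$-approximation for star districts on these graphs. Chen et al.~\cite{CCD} then proved two results for any constant radius on planar and apex-minor-free graphs. The first is a constant-factor approximation for strong radius, with the factor bounded by $h^{O(k^2)}$ when the excluded minor has $h$ vertices. The second is a PTAS whose districts may miss the composition constraint by a factor arbitrarily close to~$1$.

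This leaves a wide gap between relaxed and exact constraints. Chen et al.\ conjectured that exactness costs nothing, that is, that a PTAS exists without the relaxation~\cite[Conjecture~1]{CCD}. They also asked whether the separation oracle behind their constant factor can be implemented on classes of bounded expansion~\cite[Open Question~3]{CCD}.

\subsection{Related Work}

To our knowledge, the bounds of~\cite{CCD} are the best known. Their constant factor comes from rounding a linear program. Their relaxed PTAS combines Baker's layering~\cite{Baker,Eppstein} with a dynamic program over a tree decomposition. We use no linear program, but we borrow the layering step and the general shape of that dynamic program. We refer to~\cite{CCD,DGHY} for the wider literature on districting and subgraph packing.

The tension between exact and approximate constraints is familiar in multiobjective optimization. Approximate Pareto sets of polynomial size exist under weak assumptions~\cite{PY}, and they can be made exact in one objective~\cite{HBRTV}. Bazgan et al.~\cite{BHRTV} used majority tournaments to show that there even exist such sets that match each solution exactly in half of a constant number of objectives, and that half is the limit. Their result is existential. Our key lemma is an algorithmic relative of it, for dynamic programs on trees with an unbounded number of constraints.

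Three auxiliary arguments adapt known ideas. The one-versus-two gap from \textsc{Partition} is standard for bin covering. Protecting a vertex through an orientation of bounded out-degree follows Dvo\v r\'ak and Lahiri~\cite{DL}. The clusters in Section~\ref{sec:expansion} are those of the neighborhood covers of Grohe, Kreutzer and Siebertz~\cite{GKS}.

\subsection{New Results}

We show that exactness costs a factor of two. Table~\ref{tab:results} lists the results.

\begin{table}[t]
\caption{Results for exact composition constraints, with constants $k$, $c>2$ and $\eps>0$. A row covers both composition constraints unless it names one. A dash means no earlier bound of that kind.}
\label{tab:results}
\centering\small
\begin{tabular}{llll}
\toprule
Graph Type & District Type & In \cite{CCD} & This Paper\\
\midrule
Planar, apex-minor-free & strong radius $k$ & $h^{O(k^2)}$ & $2+\eps$ (Thm.~\ref{thm:main})\\
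 & weak radius $k$ & -- & $2+\eps$ (Thm.~\ref{thm:main})\\
$H$-minor-free & star & $h^{O(1)}$ & $2+\eps$ (Thm.~\ref{thm:star})\\
Bounded expansion & threshold, strong radius $k$ & $O(1)$ if $k=1$ & $O(1)$ (Thm.~\ref{thm:expansion})\\
\midrule
Planar, treewidth $2$ & radius $k\ge1$ & NP-hard & $2-\eps$ is hard (Thm.~\ref{thm:two})\\
Apex & balanced, radius $k\ge2$ & -- & any factor is hard (Thm.~\ref{thm:apex})\\
$K_h$-minor-free & threshold, radius $k\ge3$ & NP-hard & $h-5-\eps$ is hard (Thm.~\ref{thm:grow})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{$(2+\eps)$-approximation} The main result is Theorem~\ref{thm:main}, a $(2+\eps)$-approximation on apex-minor-free graphs. The factor depends neither on the radius nor on the excluded minor. Theorem~\ref{thm:star} gives the same factor for stars on all $H$-minor-free graphs. The exponent of the running time depends on $k$, $\eps$ and $H$, and is far larger than in~\cite{CCD}.

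\paragraph{$O(1)$-approximation} For threshold districts on classes of bounded expansion, Theorem~\ref{thm:expansion} extends the constant factor of~\cite{CCD} from stars to any constant strong radius.

\paragraph{Hardness results} Theorem~\ref{thm:two} rules out every factor below $2$, and with it the conjectured PTAS. It uses weights written in binary, as it must (Remark~\ref{rem:weights}). Theorem~\ref{thm:apex} shows that, for balanced districts with $k\ge2$, Theorem~\ref{thm:main} covers every minor-closed class on which any approximation is possible. It also answers the question on separation oracles negatively for balanced districts. Theorem~\ref{thm:grow} shows that for threshold districts no absolute constant works for all proper minor-closed classes.

\section{Preliminary}

\subsection{Problem Statement}

We use the model of~\cite{CCD}. The input is a connected graph $G=(V,E)$, an objective weight $w\colon V\to\Z_{\ge0}$, and feature weights $w_1,w_2\colon V\to\Z_{\ge0}$. Numbers are written in binary, and functions on vertices extend to sets by summation.

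Let $S\subseteq V$ induce a connected subgraph. It has \emph{strong radius $k$} if some $\gamma\in S$ has $d_{G[S]}(\gamma,v)\le k$ for all $v\in S$. It has \emph{weak radius $k$} if some $\gamma\in V$ has $d_G(\gamma,v)\le k$ for all $v\in S$. A \emph{star} is a set of strong radius~$1$.

\paragraph{Balanced Districting.} The set $S$ is \emph{$c$-balanced} if $\min\{w_1(S),w_2(S)\}\ge (w_1(S)+w_2(S))/c$, or equivalently
\begin{equation}\label{eq:balanced}
(c-1)w_1(S)\ge w_2(S)\quad\text{and}\quad (c-1)w_2(S)\ge w_1(S).
\end{equation}
Throughout, $c>2$ is a fixed rational number. For $c=2$ no approximation is possible (Remark~\ref{rem:weights}).

\paragraph{Threshold Districting.} The set $S$ is \emph{$B$-threshold} if $w_1(S)\ge B$, where $B$ is part of the input.

\paragraph{Approximate Solutions.} Fix one compactness and one composition constraint. A \emph{district} is a set meeting both, and a \emph{districting} is a family $\mathcal T$ of disjoint districts. Its weight is $w(\mathcal T)=\sum_{S\in\mathcal T}w(S)$. It is an \emph{$\alpha$-approximation} if $\alpha\, w(\mathcal T)\ge\mathrm{OPT}$, the largest weight of a districting.

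\paragraph{Graph Types.} An \emph{apex graph} has a vertex whose deletion leaves it planar. A class is \emph{apex-minor-free} if it excludes some fixed apex graph as a minor. The \emph{treedepth} of the graph with no vertices is $0$. For a disconnected graph it is the maximum over the components, and for a connected graph $F$ it is one more than the least treedepth of $F-v$ over all vertices $v$. We rely on three structural results.

\begin{fact}[\cite{Eppstein}]\label{fact:local}
For a fixed apex graph $H$, the treewidth of an $H$-minor-free graph is bounded by a function of its diameter.
\end{fact}

\begin{fact}[\cite{DeVos,DHK}]\label{fact:partition}
Fix a graph $H$ and an integer $\nu\ge2$. The vertices of an $H$-minor-free graph $G$ can be partitioned in polynomial time into $Y_1,\dots,Y_\nu$ so that every $G-Y_i$ has treewidth $O_{H,\nu}(1)$.
\end{fact}

\begin{fact}[\cite{DS}]\label{fact:depth}
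For every $\omega$ and $\eps>0$ there is a $D$ with the following property. From any graph of treewidth less than $\omega$ with nonnegative vertex weights, one can delete vertices carrying at most an $\eps$ fraction of the weight so that the rest has treedepth at most $D$.
\end{fact}

\subsection{Algorithmic Framework}

We work with an abstract dynamic program. Connectivity, compactness and disjointness will be absorbed into its states, so that each district keeps just one linear inequality.

\begin{definition}\label{def:system}
A \emph{system} of \emph{load} $\omega$ consists of the following data, listed explicitly with numbers in binary.
\begin{enumerate}[itemsep=0pt]
\item A rooted tree $T$ with at most two children per node. We write $T_s$ for the set consisting of the node $s$ and its descendants.
\item Pairwise disjoint sets $Q_s$ of \emph{states}, one set per node, and a compatibility relation between the states of each node and those of its parent. Each state $q$ has a \emph{bonus} $b(q)\in\Z_{\ge0}$.
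\item A set of \emph{agents}. Agent $a$ has a \emph{home} node $h(a)$, a \emph{profit} $p_a\in\Z_{\ge0}$ and a \emph{demand} $B_a\in\Z$. Each state $q$ has a set $A(q)$ of at most $\omega$ agents, and a \emph{score} $f_a(q)\in\Z$ for each $a\in A(q)$. We put $f_a(q)=0$ for $a\notin A(q)$.
\end{enumerate}
We require the \emph{home rule}: if $q\in Q_s$ and $a\in A(q)$, then $s\in T_{h(a)}$, and unless $s=h(a)$, every parent state compatible with $q$ also contains $a$.
\end{definition}

\paragraph{Runs} A \emph{run} $x$ chooses a state $x_s\in Q_s$ at every node, compatibly along every edge. For a function $f$ on states and a set $R$ of nodes, write $f(x,R)=\sum_{s\in R}f(x_s)$ and $f(x)=f(x,T)$.

The \emph{span} of agent $a$ in $x$ is $\{s:a\in A(x_s)\}$. By the home rule it is either empty or a subtree with highest node $h(a)$. In the latter case $a$ \emph{appears} in $x$, and $a$ is \emph{satisfied} if moreover $f_a(x)\ge B_a$. Put
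\[
p(x)=\sum_{a\text{ appears}}p_a,\qquad \val(x)=b(x)+\sum_{a\text{ satisfied}}p_a .
\]
A run is \emph{perfect} if every agent that appears is satisfied. Its \emph{conflict graph} is the intersection graph of the nonempty spans, and its \emph{depth} is the treedepth of that graph.

\paragraph{Hybrids} Suppose that runs $x$ and $y$ agree on a set $C$ of nodes. A \emph{hybrid along $C$} agrees with both on $C$, and copies one of them on each component of $T-C$. Every hybrid is a run. Since $T$ has maximum degree at most three, $T-C$ has at most $2|C|+1$ components. We analyze random hybrids with the Erd\H os--Littlewood--Offord inequality.

\begin{fact}[\cite{Erdos}]\label{fact:lo}
Let $d_1,\dots,d_L$ be reals of absolute value at least $d>0$, and let $\xi_1,\dots,\xi_L$ be independent uniform signs. Then $\sum_i\xi_id_i$ lies in any given open interval of length $2d$ with probability at most $2^{-L}\binom{L}{\lfloor L/2\rfloor}\le L^{-1/2}$.
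\end{fact}

\section{Technical Overview}

Trimming a dynamic program keeps one inequality exact and the others only approximately. We need to keep about half of many inequalities exact, without knowing in advance which half.

\subsection{A Constant Number of Agents (Sections~\ref{sec:pool} and~\ref{sec:cross})}

Suppose that two runs each miss a demand by at most $\sigma$, and that their scores differ by more than $2\sigma$ on many components of $T-C$. The score of a random hybrid is symmetric about the average of the two scores, and its fluctuation is much larger than $\sigma$. So the hybrid meets the demand with probability close to $1/2$. This is where the factor $2$ comes from.

To find such runs, we try to learn the partial sums of an agent's score in an optimal run, one bit at a time. Each node keeps a list of candidate values. If the lists stay short down to the last bit, we can enforce the demand exactly. If some list becomes long, we have found many nearly feasible runs whose partial sums are spread widely compared with their error. A counting argument shows that two of them can be crossed as above.

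Several agents are handled by nesting this search. A candidate value for one agent survives only if the search for the preceding agents succeeds with that value imposed. The result is a single pool of runs that serves all the agents, each at its own scale.

\subsection{Many Agents (Sections~\ref{sec:key} and~\ref{sec:proofs})}

Layering reduces the problem to bounded treewidth, and Fact~\ref{fact:depth} then lets us assume that the optimal run has bounded depth. We use induction on the depth. In each component of the conflict graph, a constant number of \emph{heavy} agents are treated by the method above. The remaining agents form an instance of smaller depth, which is solved at the innermost level of the search. Crossing harms only those remaining agents whose spans meet $C$, and we choose the heavy agents so that this loss is negligible. Thus the factor $2$ is paid once, and does not compound over the levels.

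\section{\texorpdfstring{$(2+\eps)$}{(2+eps)}-approximation on Planar Graphs and Beyond}

\subsection{Half of the Profit in Any System}\label{sec:key}

The key technical lemma is the following.

\begin{lemma}\label{lem:key}
Fix integers $\omega\ge1$ and $D\ge0$ and a rational $\eta\in(0,1)$ with $\alpha_D:=1/2-D\eta\ge0$. There is a deterministic polynomial-time algorithm that, given a system of load $\omega$, either fails or returns a run $z$. If $x$ is any perfect run of depth at most $D$, then the algorithm does not fail and
\begin{equation}\label{eq:key}
\val(z)\ge b(x)+\alpha_D\,p(x).
\end{equation}
\end{lemma}

It yields the two main theorems, which we derive in Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:main}
Fix an apex graph $H$, an integer $k\ge1$ and $\eps>0$. On $H$-minor-free graphs there is a deterministic polynomial-time $(2+\eps)$-approximation for packing $c$-balanced or $B$-threshold districts of strong or weak radius $k$. In particular this holds on planar graphs.
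\end{theorem}

\begin{theorem}\label{thm:star}
Fix any graph $H$ and $\eps>0$. On $H$-minor-free graphs there is a deterministic polynomial-time $(2+\eps)$-approximation for packing $c$-balanced or $B$-threshold stars.
\end{theorem}

\paragraph{Pools.} The induction step of Lemma~\ref{lem:key} rests on two lemmas with a common setting. Assume that $D\ge1$ and that Lemma~\ref{lem:key} holds for $D-1$. Put $L=\lceil9/\eta^2\rceil$. We are given
\begin{itemize}[itemsep=0pt]
\item a system $\J$ of load $\omega$ in which every agent has profit at most $\kappa$;
\item a constant number $t$ of further integer functions $f_1,\dots,f_t$ on the states of $\J$, with integer demands $B_1,\dots,B_t$ and profits $p_1,\dots,p_t\ge0$;
\item an integer target $\tau$.
\end{itemize}
Let $m\ge2$ be an integer, polynomial in the input size, such that $\J$ has at most $m$ nodes and at most $m$ states, and $\sum_q|f_i(q)|<2^{m-1}$ for every $i$. A \emph{witness} is a perfect run $x^*$ of $\J$ of depth at most $D-1$ with
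\[
f_i(x^*)\ge B_i\ \text{ for all } i\le t,\qquad \lceil b(x^*)+\alpha_{D-1}\,p(x^*)\rceil\ge\tau .
\]

\begin{definition}
Let $0\le j\le t$ and $N\ge1$. A \emph{$(j,N)$-pool} is a probability distribution $\mu$ on runs of $\J$, together with tolerances $\sigma_1,\dots,\sigma_j\ge0$ and nodes $s_1,\dots,s_j$, such that:
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item every run $x$ in the support has $\val(x)\ge\tau$;
\item every run $x$ in the support has $f_i(x)\ge B_i-\sigma_i$ for all $i\le j$;
\item if $i\le j$ and $\sigma_i>0$, then $\Pr_{x\sim\mu}[f_i(x,T_{s_i})\in I]\le1/N$ for every closed interval $I$ of length $\sigma_i$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pool}
There is a deterministic algorithm, with running time polynomial in the input size and $N$, that either fails or lists a $(t,N)$-pool explicitly. It does not fail if a witness exists.
\end{lemma}

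\begin{lemma}\label{lem:cross}
There is an explicit $N=m^{O(1)}$, depending only on $m$, $L$ and $t$, for which the following holds. Every $(t,N)$-pool has two runs in its support, possibly equal, with a hybrid $z$ along a set of at most $Lt$ nodes such that
\[
\val(z)+\sum_{i:\,f_i(z)\ge B_i}p_i\ \ge\ \tau-Lt\omega\kappa+\frac{1-\eta}{2}\sum_{i=1}^tp_i .
\]
\end{lemma}

We first deduce Lemma~\ref{lem:key} from these two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We use induction on $D$. No agent appears in a run of depth $0$. For $D=0$ it is therefore enough to return a run of maximum bonus, which ordinary dynamic programming finds. Let $D\ge1$.

\medskip\noindent\textbf{Step 1: connected conflict graphs.}
We give an algorithm that, on a system $\I$, achieves~\eqref{eq:key} for every perfect run $x$ of depth at most $D$ whose conflict graph is connected or empty.

Let $P=p(x)$. Let $\pi_1\ge\pi_2\ge\cdots$ be the profits of the agents appearing in $x$, padded with zeros. Put $\beta=\eta/(2L\omega)$, and take a constant $r_0$ with $\sum_{r\le r_0}1/r\ge1/\beta$. Some $r\le r_0$ has $r\pi_r\le\beta P$, since otherwise $P\ge\sum_{r\le r_0}\pi_r>P$.

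Let $U$ consist of the $r-1$ most profitable agents of $x$, or all of them if there are fewer. If the conflict graph is nonempty, add an agent whose deletion leaves treedepth at most $D-1$. Such an agent exists because the graph is connected. Put $t=|U|\le r$ and $\kappa=\pi_r$. Every agent of $x$ outside $U$ has profit at most $\kappa$, and
\begin{equation}\label{eq:light}
Lt\omega\kappa\le\eta P/2 .
\end{equation}

The algorithm tries every set $U$ of at most $r_0$ agents and every $\kappa$ that is zero or a profit. For each guess it builds $\J$ from $\I$ in three steps.
\begin{enumerate}[itemsep=0pt]
\item Delete each agent outside $U$ with profit above $\kappa$, and every state containing such an agent.
\item For each $a\in U$, delete the states at $h(a)$ that do not contain $a$.
\item Remove the agents of $U$ from the system, keeping their scores, demands and profits as the $f_i$, $B_i$ and $p_i$.
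\end{enumerate}
A run $z$ of $\J$ is then a run of $\I$ in which all of $U$ appears. Its value in $\I$ is the left side of the inequality in Lemma~\ref{lem:cross}.

Run Lemma~\ref{lem:pool} with the $N$ of Lemma~\ref{lem:cross}. If it fails for $\tau=0$, discard the guess. By (P1) it fails when $\tau$ exceeds the sum of all bonuses and profits. So binary search finds a $\tau$ such that it succeeds for $\tau$ and fails for $\tau+1$. For this pool, enumerate all pairs of runs in the support, all sets of at most $Lt$ nodes on which the pair agrees, and all hybrids. There are polynomially many. Return the best run of $\I$ found over all guesses.

Consider the correct guess, and let $p(U)$ be the total profit of $U$. The run $x$ is a witness for every target up to
$\tau^*=\lceil b(x)+\alpha_{D-1}(P-p(U))\rceil\ge0$. Hence the search ends with $\tau\ge\tau^*$. By Lemma~\ref{lem:cross}, \eqref{eq:light} and $\alpha_{D-1}\le1/2$, the output has value at least
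\[
b(x)+\alpha_{D-1}(P-p(U))-\frac{\eta P}2+\frac{1-\eta}2\,p(U)\ \ge\ b(x)+(\alpha_{D-1}-\eta)P=b(x)+\alpha_DP .
\]

\medskip\noindent\textbf{Step 2: arbitrary conflict graphs.}
Call $q\in Q_s$ \emph{fresh} if every agent in $A(q)$ has home $s$. All states of the root are fresh. If a run has a fresh state at $s$, then each of its spans lies inside $T_s$ or is disjoint from $T_s$. For a fresh $q\in Q_s$, let $\I_q$ be the system on $T_s$ in which $q$ is the only state at $s$. Agents with homes outside $T_s$ are deleted from it, together with the states containing them.

We process the fresh states from the leaves upward. For each we either fail or compute a run $z(q)$ of $\I_q$, and we show that the lemma's guarantee holds for $\I_q$. The best $z(q)$ over the states of the root is then the required output.

To treat $q\in Q_s$, form a system $\I'_q$ from $\I_q$ as follows. Each fresh state $q'$ strictly below $s$ is deleted if $z(q')$ does not exist. Otherwise it becomes a \emph{terminal} state with no agents and bonus $\val(z(q'))$. Each node strictly below $s$ also receives a \emph{blank} state with no agents and no bonus. A terminal or blank parent state is compatible exactly with the blank child state. Every other parent state keeps its old compatibilities.

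Apply Step~1 to $\I'_q$. In the resulting run, replace each terminal state $q'$ and the blanks below it by $z(q')$. This gives a run $z(q)$ of $\I_q$ with the same value.

Now let $x$ be a perfect run of $\I_q$ of depth at most $D$. Consider the highest nodes $s'\ne s$ at which $x_{s'}$ is fresh. The restriction of $x$ to each such $T_{s'}$ is a perfect run of depth at most $D$, so $z(x_{s'})$ exists and satisfies~\eqref{eq:key} for that restriction. Truncating $x$ at these nodes thus gives a perfect run $x'$ of $\I'_q$, of depth at most $D$, with
\[
b(x')+\alpha_Dp(x')\ge b(x)+\alpha_Dp(x).
\]
Every state of $x'$ below $s$ that is neither terminal nor blank is not fresh, so it shares an agent with the state of its parent. Hence the conflict graph of $x'$ is connected or empty. Step~1 gives $\val(z(q))\ge b(x')+\alpha_Dp(x')$, as required.
\end{proof}

\subsection{Building a Pool}\label{sec:pool}

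\begin{proof}[Proof of Lemma~\ref{lem:pool}]
A \emph{lift} of $\J$ is a system $\K$ on the same tree whose states are copies of states of $\J$, such that compatible states of $\K$ are copies of compatible states. A copy has the same node, agents, scores, bonus and values $f_i$ as its original. Each run of $\K$ projects to a run of $\J$, and we say that $\K$ \emph{allows} this run of $\J$.

We define a procedure $\textsc{Pool}(j,\K)$ for lifts $\K$. It either fails or returns a $(j,N)$-pool supported on runs allowed by $\K$. It does not fail if $\K$ allows a witness. Each tolerance it returns is $3m(g-1)$ for some $g\in\{1,2,4,\dots,2^{m-1}\}$. The lemma follows by calling $\textsc{Pool}(t,\J)$.

For $j=0$, apply Lemma~\ref{lem:key} with depth $D-1$ to $\K$. If it returns a run of value at least $\tau$, output the point mass on the projection of that run. Otherwise fail. Values are integers, so this succeeds if $\K$ allows a witness.

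\paragraph{Estimates.} Let $j\ge1$, and write $F_s(x)=f_j(x,T_s)$. Suppose that $g$ is a power of two and that each node $s$ has a list $\Lambda_s$ of multiples of $g$. Let $\K_g$ be the lift whose runs are the runs $x$ of $\K$ together with \emph{estimates} $\lambda_s\in\Lambda_s$ such that
\begin{equation}\label{eq:estimates}
\Big|\lambda_s-f_j(x_s)-\sum_{s'\text{ child of }s}\lambda_{s'}\Big|\le2(g-1)\ \text{ for all }s,\qquad \lambda_{\mathrm{root}}\ge B_j-(g-1).
\end{equation}
To realize this as a system, let a state at $s$ store the estimates of $s$ and of its children, and let compatibility require the stored estimates to agree. Summing~\eqref{eq:estimates} over $T_s$ shows that every run of $\K_g$ satisfies
\begin{equation}\label{eq:error}
|F_s(x)-\lambda_s|\le2m(g-1)\ \text{ for all }s,\qquad f_j(x)\ge B_j-3m(g-1).
\end{equation}
Conversely, for a witness $x^*$ the values $\lambda^*_s=g\lfloor F_s(x^*)/g\rfloor$ satisfy~\eqref{eq:estimates}, because $0\le F_s(x^*)-\lambda^*_s\le g-1$.

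\paragraph{The Algorithm.} Put $M=8m^{2t+1}N$. Start with $g=2^{m-1}$ and $\Lambda_s=\{-g,0\}$ for all $s$, and repeat the following.
\begin{enumerate}[itemsep=0pt]
\item If $g=1$, return the answer of $\textsc{Pool}(j-1,\K_1)$, with $\sigma_j=0$ and any $s_j$.
\item For every $s$ and $\lambda\in\Lambda_s$, call $\textsc{Pool}(j-1,\cdot)$ on $\K_g$ restricted to $\lambda_s=\lambda$. After all these calls, delete from each list the values whose call failed.
\item Suppose that some $\Lambda_s$ still has more than $M$ values. The tuple $(\sigma_i,s_i)_{i<j}$ has at most $m^{2t}$ possible values, so more than $8mN$ of the successful calls at $s$ returned the same tuple. Return the uniform mixture of their pools, with that tuple, $\sigma_j=3m(g-1)$ and $s_j=s$.
\item Otherwise replace each $\lambda$ in each list by the two values $\lambda$ and $\lambda+g/2$, and halve $g$.
\end{enumerate}

\paragraph{Analysis.} Suppose that $\K$ allows a witness $x^*$. We claim that $\lambda_s^*\in\Lambda_s$ for all $s$ at all times. This holds initially because $|F_s(x^*)|<2^{m-1}$. While it holds, the call for $\lambda_s^*$ in Step~2 is made on a lift that allows $x^*$, so $\lambda_s^*$ is not deleted. Step~4 clearly preserves the claim. Hence, if the call in Step~1 is reached, it succeeds, and the procedure does not fail.

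Next we check that every output is a pool. Property (P1), and properties (P2) and (P3) for $i<j$, come from the recursive calls. They survive mixing because the mixed pools have the same tolerances and nodes. Property (P2) for $i=j$ follows from~\eqref{eq:error}.

Property (P3) for $i=j$ concerns only Step~3. Let $I$ be an interval of length $3m(g-1)$. By~\eqref{eq:error}, the pool for $\lambda$ can contain a run with $F_s(x)\in I$ only if $\lambda$ lies in a fixed interval of length $7m(g-1)$. That interval contains at most $8m$ multiples of $g$. More than $8mN$ pools are mixed, so $I$ has probability at most $1/N$.

Finally, no list ever exceeds $2M$ values. So $\K_g$ has at most $(2M)^3$ copies of each state of $\K$, and the procedure makes at most $2Mm^2$ recursive calls. The recursion has constant depth $t$, and the running time is polynomial.
\end{proof}

\subsection{A Probabilistic Method for Crossing Two Runs}\label{sec:cross}

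\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Put
\[
\theta=\frac1{L^2(m+1)^{Lt}},\qquad W=m+1+\frac{(m+1)^L}{\theta},\qquad N=24L^2(2Lt+1)\,W^{3L}.
\]
Let $\mu$ be a $(t,N)$-pool. We construct a random hybrid for which the inequality holds in expectation.

\paragraph{Marking Nodes.} A \emph{region} is a set obtained from some $T_s$ by removing at most $L-1$ sets $T_u$. There are at most $(m+1)^L$ regions. Fix $i$ with $\sigma_i>0$, and put $\Delta_i=2(2Lt+1)\sigma_i$. A real number $v$ is \emph{common} for a region $R$ if
\[
\Pr_{y\sim\mu}\big[\,|f_i(y,R)-v|\le\Delta_i\,\big]>\theta .
\]
Values more than $2\Delta_i$ apart define disjoint events here. A maximal set of such common values therefore has at most $1/\theta$ members, and $1/\theta$ intervals of length $4\Delta_i$ cover all common values for $R$.

Given a run $x$, visit the nodes of $T_{s_i}$ in a fixed postorder. On visiting $s$, let $R_s$ be $T_s$ minus the sets $T_u$ of the marked proper descendants $u$ of $s$. Mark $s$ if $f_i(x,R_s)$ is not common for $R_s$. Stop as soon as $L$ nodes are marked, and in that case call $x$ \emph{$i$-rich}. The regions $R_s$ of the marked nodes are the \emph{$i$-blocks} of $x$. They are pairwise disjoint and are determined by the set of marked nodes.

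We claim that
\begin{equation}\label{eq:rich}
\Pr_{x\sim\mu}[x\text{ is not $i$-rich}]\le1/L .
\end{equation}
Suppose that $x$ is not $i$-rich. Then $T_{s_i}$ is partitioned into the marked nodes, the regions $R_u$ of their unmarked children $u$, and the region $R_{s_i}$ if $s_i$ is unmarked. On each of these regions $x$ has a common value. So $f_i(x,T_{s_i})$ is a sum of $3L$ terms, each of which is zero, the value of $f_i$ on a state, or a common value for some region.

All such terms lie in a union of $W$ intervals of length $4\Delta_i$ that does not depend on $x$. Hence $f_i(x,T_{s_i})$ lies in a fixed union of $W^{3L}$ intervals of length $12L\Delta_i=24L(2Lt+1)\sigma_i$. This union is covered by $N/L$ intervals of length $\sigma_i$, and (P3) gives~\eqref{eq:rich}.

\paragraph{Choosing the Pair.} The \emph{signature} of $x$ records, for every $i$ with $\sigma_i>0$, the states of $x$ at the nodes marked for $i$. A state determines its node, and there are at most $(m+1)^{Lt}$ signatures. Draw $x$ from $\mu$. Then draw $y$ from $\mu$ conditioned on having the same signature as $x$. Let $C$ be the set of nodes marked for at least one $i$. Then $|C|\le Lt$, and $x$ and $y$ agree on $C$.

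Call the pair \emph{$i$-good} if $x$ is $i$-rich and $|f_i(x,R)-f_i(y,R)|>\Delta_i$ for every $i$-block $R$ of $x$. Condition on $x$, and let $\rho$ be the probability of its signature. The value of $x$ on a block is not common, so each block violates the inequality with probability at most $\theta/\rho$. The expectation of $1/\rho$ is at most the number of signatures. Together with~\eqref{eq:rich}, this gives
\begin{equation}\label{eq:good}
\Pr[(x,y)\text{ is not $i$-good}]\le\frac1L+L\theta(m+1)^{Lt}=\frac2L .
\end{equation}

\paragraph{The Demands $B_1,\dots,B_t$.} Choose an independent uniform sign $\xi_P$ for each component $P$ of $T-C$. Let $z$ be the hybrid that copies $x$ on $P$ if $\xi_P=1$, and copies $y$ otherwise. Fix $i$, and put $d_P=f_i(x,P)-f_i(y,P)$ and $Z=\sum_P\xi_Pd_P$. By (P2),
\[
f_i(z)=\frac{f_i(x)+f_i(y)}2+\frac Z2\ \ge\ B_i-\sigma_i+\frac Z2 .
\]
Given $(x,y)$, the variable $Z$ is symmetric about zero. If $\sigma_i=0$, then $f_i(z)\ge B_i$ with probability at least $1/2$.

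Suppose that $\sigma_i>0$, and fix an $i$-good pair. Every edge of $T$ that leaves an $i$-block has a marked endpoint. So each block is a union of nodes of $C$ and at most $2Lt+1$ components of $T-C$. Each of the $L$ disjoint blocks therefore contains a component with $|d_P|>\Delta_i/(2Lt+1)=2\sigma_i$.

Apply Fact~\ref{fact:lo} to these $L$ components, conditioning on all other signs. It gives $\Pr[|Z|<2\sigma_i]\le L^{-1/2}$. By symmetry, $Z\ge2\sigma_i$ with probability at least $(1-L^{-1/2})/2$. Using~\eqref{eq:good}, we obtain for every $i$ that
\begin{equation}\label{eq:heavy}
\Pr[f_i(z)\ge B_i]\ge\frac{(1-2/L)(1-L^{-1/2})}2\ge\frac{1-3L^{-1/2}}2\ge\frac{1-\eta}2 .
\end{equation}

\paragraph{The Agents of $\J$.} Let $\val(x,P)$ be $b(x,P)$ plus the profits of the agents satisfied by $x$ whose span lies in $P$. At most $Lt\omega$ spans of $x$ meet $C$, so (P1) gives
\[
b(x,C)+\sum_P\val(x,P)\ge\tau-Lt\omega\kappa .
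\]
The same holds for $y$. If $z$ copies $x$ on $P$, then it agrees with $x$ on $P$ and on all neighbors of $P$. Spans are connected, so an agent whose span in $x$ lies in $P$ has the same span and the same score in $z$. The same holds if $z$ copies $y$. Averaging over the signs gives $\mathbb E[\val(z)]\ge\tau-Lt\omega\kappa$. Combined with~\eqref{eq:heavy}, this proves the lemma.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:star}}\label{sec:proofs}

A subgraph $G'$ of $G$ \emph{carries} a district $S$ of $G$ if $S\subseteq V(G')$ and $G'[S]$ is connected. For strong radius we also require $G'[S]$ to have radius at most $k$. Weak radius is always measured in $G$. Appendix~\ref{app:dp} proves the next lemma by encoding districtings as runs and applying Lemma~\ref{lem:key}.

\begin{lemma}\label{lem:tw}
Fix $k$, $\omega$ and a rational $\eps\in(0,1/4)$. Given an instance on $G$ and a subgraph $G'$ of treewidth less than $\omega$, one can compute in polynomial time a districting of $G$ whose weight is at least $(1/2-2\eps)\,w(\mathcal T)$ for every districting $\mathcal T$ carried by $G'$.
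\end{lemma}

It remains to compute a constant number of subgraphs of bounded treewidth, one of which carries districts of an optimal solution of total weight at least $(1-\eps)\mathrm{OPT}$. The best output of Lemma~\ref{lem:tw} on these subgraphs has weight at least $(1/2-3\eps)\mathrm{OPT}$, and rescaling $\eps$ gives the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Baker's layering, as in~\cite{CCD}. Take the breadth-first layers of $G$ from any vertex, and put $\nu=\lceil(2k+1)/\eps\rceil$. For $0\le i<\nu$, obtain $G_i$ by deleting the layers whose index is $i$ modulo $\nu$.

Each component of $G_i$ lies in fewer than $\nu$ consecutive layers. Contracting the earlier layers, if any, to one vertex and deleting the later layers gives a minor of $G$ of radius at most $\nu$ that contains this component. By Fact~\ref{fact:local}, $G_i$ has bounded treewidth.

A district meets at most $2k+1$ layers, so all but at most $2k+1$ of the induced subgraphs $G_i$ carry it. Hence some $G_i$ loses at most an $\eps$ fraction of the optimal weight.
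\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let $d$ be a constant such that all $H$-minor-free graphs are $d$-degenerate, and orient $G$ with out-degrees at most $d$. Define a graph $F$ on $V$ by joining two vertices $v,v'$ if they have a common in-neighbor. Fix one such in-neighbor $u(vv')$ for each edge of $F$.

Each vertex is chosen for at most $\binom d2$ edges. For $X\subseteq V$, at most $\binom d2|X|$ edges of $F[X]$ therefore have their chosen vertex in $X$. The other edges of $F[X]$ split into $\binom d2$ classes, within each of which the chosen vertices are distinct. Each class forms a minor of $G$ on the vertex set $X$, so it has at most $d|X|$ edges. Thus $F[X]$ has at most $(d+1)\binom d2|X|\le d^3|X|/2$ edges. It follows that $F$ is $d^3$-degenerate, and we orient it with out-degrees at most $d^3$.

Let $\Gamma(v)$ consist of $v$, its out-neighbors in $G$, and the vertices $u(vv')$ for its out-edges $vv'$ in $F$. Then $|\Gamma(v)|\le1+d+d^3$. Apply Fact~\ref{fact:partition} with $\nu=\lceil(1+d+d^3)/\eps\rceil$. Call $v$ \emph{$i$-safe} if $\Gamma(v)\cap Y_i=\emptyset$. Let $G_i$ be the spanning subgraph of $G$ formed by the edges with an $i$-safe endpoint. It carries every star with an $i$-safe center. Each center is unsafe for at most $\eps\nu$ indices, so some $G_i$ loses at most an $\eps$ fraction of the optimal weight.

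To bound the treewidth of $G_i$, take a tree decomposition of $G-Y_i$ of bounded width. Add to each bag the out-neighbors, outside $Y_i$, of its original vertices. The result is still a tree decomposition, and bag sizes grow by a factor of at most $d+1$.

Now let $u\in Y_i$. It is unsafe, so all its neighbors in $G_i$ are safe. They lie outside $Y_i$, and they are out-neighbors of $u$, because a safe vertex has no out-neighbor in $Y_i$. Any two of them, $v$ and $v'$, are thus adjacent in $F$. The vertex $u(vv')$ belongs to $\Gamma(v)\cup\Gamma(v')$, so it lies outside $Y_i$, and hence $v$ and $v'$ share an enlarged bag. By the Helly property of subtrees, one bag contains all neighbors of $u$ in $G_i$. Attach to it a new bag consisting of $u$ and these at most $d$ neighbors. Doing so for every $u\in Y_i$ gives a tree decomposition of $G_i$ of bounded width.
\end{proof}

\section{\texorpdfstring{$O(1)$}{O(1)}-approximation for Threshold Districting on Bounded Expansion Graphs}\label{sec:expansion}

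For threshold districts, a constant factor on larger classes needs no separation oracle.

\begin{theorem}\label{thm:expansion}
For every class of bounded expansion and every fixed $k$, there is a polynomial-time $O(1)$-approximation for packing $B$-threshold districts of strong radius $k$.
\end{theorem}

Given a linear order on $V$, let $\mathrm{WReach}_r(v)$ be the set of vertices $u$ such that $u$ is the least vertex on some path of length at most $r$ from $v$ to $u$. This set contains $v$.

\begin{fact}[{\cite{Zhu}, \cite[Section~3]{Dvorak}}]\label{fact:wcol}
For every class of bounded expansion and every $r$ there is a constant $\chi$ with the following property. For each graph in the class, one can compute in polynomial time an order with $|\mathrm{WReach}_r(v)|\le\chi$ for all $v$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Apply Fact~\ref{fact:wcol} with $r=4k$. Define the \emph{cluster} of $u$ as $X_u=\{v:u\in\mathrm{WReach}_{2k}(v)\}$. If $u'<u$ and $X_u$ meets $X_{u'}$, then joining the two paths shows that $u'\in\mathrm{WReach}_{4k}(u)$. So each cluster meets at most $\chi-1$ earlier clusters. We can therefore color the clusters greedily with $\chi$ colors so that clusters of the same color are disjoint.

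Every district inside $X_u$ lies in a ball of radius $k$ of $G[X_u]$. That ball is itself a district, since weights are nonnegative. By trying all balls we find a heaviest district $S_u\subseteq X_u$, or set $S_u=\emptyset$ if there is none.

A district whose least vertex is $u$ is contained in $X_u$, and disjoint districts have different least vertices. Hence $\sum_uw(S_u)\ge\mathrm{OPT}$. The nonempty sets $S_u$ of the best color form a districting of weight at least $\mathrm{OPT}/\chi$.
\end{proof}

\section{Hardness Results}

All results in this section hold for both strong and weak radius. They use the natural objectives: $w=w_1$ for threshold districts and $w=w_1+w_2$ for balanced districts. Weights that are not specified are zero.

\subsection{Hardness of Beating Two}

\begin{theorem}\label{thm:two}
Fix $k\ge1$ and $\eps\in(0,1)$. Packing $c$-balanced or $B$-threshold districts of radius $k$ is NP-hard to approximate within $2-\eps$, even on planar graphs of treewidth two.
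\end{theorem}

\begin{proof}
We reduce from \textsc{Partition}~\cite{GJ}: given positive integers $a_1,\dots,a_r$ with sum $2s$, decide whether some of them sum to $s$. Take $K_{2,r}$ with hubs $g_1,g_2$ and items $v_1,\dots,v_r$. Attach to each hub $g_j$ a pendant path of length $k$, ending in a vertex $e_j$. This graph is planar and has treewidth at most two. Since $d_G(e_1,e_2)=2k+2$, no district contains both $e_1$ and $e_2$. Put $M=\lceil2s/\eps\rceil$.

For threshold districts, set $w_1(v_i)=a_i$, $w_1(e_j)=M$ and $B=M+s$, and write $W=M+s$. For balanced districts, give $v_i$ the feature weights $(0,a_i)$ and give $e_j$ the feature weights $((c-1)(M+s),M)$, and write $W=c(M+s)$. Multiplying all weights by the denominator of $c$ makes them integers.

In both cases a district of positive weight must contain some $e_j$ and items of total size at least $s$. If a partition exists, give each hub its pendant path and one half of the items. This yields two districts of strong radius $k$ and total weight $2W$. If no partition exists, a districting has at most one district of positive weight, so $\mathrm{OPT}\le W+s$. Finally, $2W/(W+s)>2-\eps$.
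\end{proof}

\begin{remark}\label{rem:weights}
Large weights are necessary for Theorem~\ref{thm:two}. If the feature weights are polynomially bounded, the states in Appendix~\ref{app:dp} can also store each agent's exact partial score. Its demand can then be checked, and its profit paid as a bonus, at its home. Maximizing the bonus gives a PTAS in the settings of Theorems~\ref{thm:main} and~\ref{thm:star}.

The assumption $c>2$ is necessary for our algorithms. Take a star graph with feature weights $(s,0)$ at the center and $(0,a_i)$ at the leaves. It has a $2$-balanced district if and only if some of the $a_i$ sum to $s$.
\end{remark}

\subsection{Hardness Beyond Apex-Minor-Free Graphs}

\begin{theorem}\label{thm:apex}
Fix $k\ge2$. It is NP-hard to decide whether an apex graph contains a $c$-balanced district of radius $k$, even when all weights are polynomially bounded and $w$ is positive. Hence the packing problem is NP-hard to approximate within any factor.
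\end{theorem}

\begin{proof}
We reduce from planar \textsc{Vertex Cover}~\cite{GJ}. Let $(V_0,E_0)$ be a planar graph with at least one edge, and let $b\le|V_0|$ be the budget. Subdivide each edge once, and add a vertex $g$ adjacent to all of $V_0$. Choose an integer $M>(c-1)|V_0|$ with $(c-1)M$ integral and $M=O(|V_0|)$. The feature weights are $(1,0)$ on $V_0$, $(0,M)$ on the subdivision vertices, and $((c-1)M|E_0|-b,\,0)$ on $g$.

A nonempty set that avoids $g$ has either $w_2=0<w_1$ or $w_2\ge M>(c-1)w_1$, so it is not balanced. Consider a district that contains $g$, exactly $x$ vertices of $V_0$, and exactly $y$ subdivision vertices. By~\eqref{eq:balanced},
\[
(c-1)M(|E_0|-y)+x\le b .
\]
This forces $y=|E_0|$ and $x\le b$. Since the district is connected, its vertices in $V_0$ form a vertex cover.

Conversely, take a vertex cover padded to size exactly $b$, and add $g$ and all subdivision vertices. This set has strong radius $2$ and satisfies $w_1=(c-1)w_2$, so it is a district.
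\end{proof}

When all dual variables are zero, the separation oracle of~\cite{CCD} must find a district of positive weight if there is one. Apex graphs have bounded expansion. So for balanced districts with $k\ge2$, no efficient oracle exists on all classes of bounded expansion unless $\mathsf P=\mathsf{NP}$.

A minor-closed class either is apex-minor-free or contains every apex graph. Theorems~\ref{thm:main}, \ref{thm:star}, \ref{thm:two} and~\ref{thm:apex} therefore give a dichotomy.

\begin{corollary}
Assume $\mathsf P\ne\mathsf{NP}$. Let $\mathcal C$ be a proper minor-closed class that contains all graphs of treewidth two, and consider $c$-balanced districting with strong radius $k$ on $\mathcal C$. If $k=1$ or $\mathcal C$ is apex-minor-free, the infimum of the factors achievable in polynomial time is $2$. Otherwise no factor is achievable.
\end{corollary}

A single threshold district is easy to find in any graph, so the obstacle for threshold districts is different.

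\begin{theorem}\label{thm:grow}
Fix $k\ge3$, $t\ge2$ and $\eps\in(0,1)$. Packing $B$-threshold districts of radius $k$ is NP-hard to approximate within $t-\eps$ on $K_{t+5}$-minor-free graphs.
\end{theorem}

\begin{proof}
We reduce from \textsc{Planar Monotone 3-SAT}~\cite{dBK}. The formula $\varphi$ has a planar incidence graph, and each clause has only positive or only negative literals. Create hubs $g_1,\dots,g_t$, each with a pendant path of length $k$ ending in a vertex $e_i$.

For each pair $i<j$, add a copy of the incidence graph in which every edge at a positive clause is subdivided once. Join each variable of this copy to $g_i$ by a new path of length $k-2$, and to $g_j$ by a new path of length $k-1$. In this copy, $i$ \emph{owns} the positive clauses and $j$ owns the negative clauses. Deleting the hubs leaves a planar graph, so the graph is $K_{t+5}$-minor-free. Distinct hubs are at distance at least $2k-3\ge k$. It follows that every clause vertex within distance $k$ of $g_i$ is owned by $i$ or by some $j>i$.

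Let $R$ exceed the number of clause vertices. Give each clause vertex owned by $i$ the weight $R^{t-i}$. Let $W_i$ be the total weight owned by $i$, and put $W=\sum_iW_i$. Choose $B>tW/\eps$ and set $w_1(e_i)=B-W_i$.

Every district contains some $e_i$, since $B>W$. Its center then lies on the path from $g_i$ to $e_i$, so the district stays within distance $k$ of $g_i$. The clauses owned by indices above $i$ weigh less than $R^{t-i}$ in total. To reach $B$, the district must therefore contain every clause owned by $i$. Its weight is at most $B+W$.

Suppose that there are disjoint districts containing $e_i$ and $e_j$, with $i<j$. In the copy for this pair, set the variables of the first district to true and all others to false. Both districts are connected, so this satisfies $\varphi$. Thus $\mathrm{OPT}\le B+W$ if $\varphi$ is unsatisfiable.

If $\varphi$ is satisfiable, then in every copy connect the positive clauses to their owner's hub through true variables, and the negative clauses through false variables. With the pendant paths, this gives $t$ disjoint districts of strong radius $k$ and total weight $tB$. Finally, $tB/(B+W)>t-\eps$.
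\end{proof}

\section{Conclusion and Open Problems}

On planar graphs, exact districting with constant radius can be approximated within every factor above $2$, and within no factor below $2$ unless $\mathsf P=\mathsf{NP}$. Three questions remain.

\paragraph{The Endpoint.} Our results do not decide whether the factor $2$ itself can be achieved.

\paragraph{Running Time.} The nested searches make the exponent grow very quickly with $k$ and $1/\eps$. Can the factor $2+\eps$ be obtained on planar graphs with an exponent independent of these parameters?

\paragraph{Threshold Districts on Minor-Free Graphs.} For strong radius $k\ge3$ on $K_h$-minor-free graphs, the best factor is finite and at least $h-5$. We have not determined its growth in $h$. We also do not know whether $2+\eps$ is achievable on these graphs when $k=2$.

\appendix

\section{Proof of Lemma~\ref{lem:tw}}\label{app:dp}

\subsection{One Exact Inequality per District}

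We first replace everything except one inequality by small counters. A \emph{profile} consists of a function $\mathbf u\colon V\to\Z_{\ge0}^3$, a target $\mathbf K=(K_0,K_1,K_2)\in\Z_{\ge0}^3$, a function $\ell\colon V\to\Z$, a demand $\beta\in\Z$ and a profit $p\in\Z_{\ge0}$. A set $S$ \emph{fits} the profile if $\mathbf u(S)=\mathbf K$ and $\ell(S)\ge\beta$.

\begin{lemma}\label{lem:profiles}
One can list in polynomial time a family of profiles, with all entries of $\mathbf K$ in $O(n)$, such that the following holds.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item A set $S$ that fits a listed profile meets the composition constraint and has $w(S)\ge p$.
\item A set $S$ that meets the composition constraint fits a listed profile with $p\ge(1-\eps)w(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\ge0$ and $\delta>0$, let $g(y,\delta)$ be the largest power of two not exceeding $\max\{1,\delta y/n\}$. Then $y/g(y,\delta)\le2n/\delta$. Rounding at most $n$ integers up or down to multiples of $g(y,\delta)$ changes their sum by at most $\delta y$.

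Every profile chooses a power of two $g$ and an integer $K_0\le2n/\eps$. It sets $u_0(v)=\lfloor w(v)/g\rfloor$ and $p=gK_0$. Then $u_0(S)=K_0$ implies $w(S)\ge p$. For a given $S$, the choices $g=g(w(S),\eps)$ and $K_0=u_0(S)$ give $p\ge(1-\eps)w(S)$.

For threshold districts, set $\ell=w_1$ and $\beta=B$, and set the other two coordinates of $\mathbf u$ and $\mathbf K$ to zero.

For balanced districts, we use the observation from~\cite{CCD,DGHY} that only one of the inequalities~\eqref{eq:balanced} can be nearly tight. Put $\delta=(c-2)/c$. The profile also chooses an ordering $(i,j)$ of $\{1,2\}$, a power of two $g'$, and integers $K_1,K_2\le2n/\delta+n$ with $(c-1)K_1\ge K_2$. It sets
\[
u_1(v)=\lfloor w_i(v)/g'\rfloor,\qquad u_2(v)=\lceil w_j(v)/g'\rceil,\qquad \ell=(c-1)w_j-w_i,\qquad\beta=0,
\]
with $\ell$ scaled by the denominator of $c$. If $S$ fits, then $\ell(S)\ge0$ is one inequality of~\eqref{eq:balanced}. The other follows from $(c-1)w_i(S)\ge(c-1)g'K_1\ge g'K_2\ge w_j(S)$.

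Conversely, let $S$ be balanced. Choose the ordering with $w_i(S)\ge w_j(S)$, and take $g'=g(w_i(S),\delta)$, $K_1=u_1(S)$ and $K_2=u_2(S)$. Then $g'K_1\ge(1-\delta)w_i(S)$ and $g'K_2\le(1+\delta)w_i(S)$. Since $(c-1)(1-\delta)=1+\delta$, we get $(c-1)K_1\ge K_2$, so this profile is listed and $S$ fits it.

Only powers of two up to $\max\{1,w(V),w_1(V),w_2(V)\}$ are needed, so the list has polynomial size.
\end{proof}

\subsection{The System}

Compute a rooted tree decomposition $(T,\{X_s\})$ of $G'$ with bags of size at most $\omega$, $O(n)$ nodes, and at most two children per node~\cite{Bodlaender}. Let $\mathrm{top}(v)$ be the highest node whose bag contains $v$.

\paragraph{Agents and labels} An agent $a$ is a tuple consisting of a profile from Lemma~\ref{lem:profiles}, a root vertex $r_a\in V(G')$, a home node $h(a)$ and, for weak radius, a center $\gamma_a\in V(G)$. Its profit and demand are those of its profile.

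A vertex $v$ of $G'$ is either unlabeled or has a label $(a,d,\pi)$. Here $a$ is an agent, $d$ is an integer level, and $\pi$ is a vertex. We require $0\le d\le k$ for strong radius and $0\le d\le n$ for weak radius. The labels must obey the following rules.
\begin{itemize}[itemsep=0pt]
\item If $d=0$, then $v=\pi=r_a$.
\item If $d>0$, then $\pi$ is a neighbor of $v$ in $G'$, and $\pi$ has agent $a$ and level $d-1$.
\item For weak radius, $d_G(v,\gamma_a)\le k$.
\end{itemize}
Each of these conditions involves one vertex or one edge of $G'$.

\paragraph{Dynamic programming states} A state $q\in Q_s$ contains a labeling of $X_s$ that obeys every condition involving only vertices of $X_s$. The set $A(q)$ consists of the agents used by this labeling. Each of them must have $s\in T_{h(a)}$.

For $a\in A(q)$, let $V_a(q)$ be the set of vertices $v\in X_s$ with agent $a$ and $\mathrm{top}(v)=s$. The score is $f_a(q)=\ell(V_a(q))$, where $\ell$ comes from the profile of $a$. The state also stores a counter $\mathbf c_{a,s}$, and a counter $\mathbf c_{a,s'}$ for each child $s'$. All counters are integer vectors between $\mathbf 0$ and the target $\mathbf K$ of $a$. They must satisfy
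\[
\mathbf c_{a,s}=\mathbf u(V_a(q))+\sum_{s'\text{ child of }s}\mathbf c_{a,s'},\qquad\text{and}\qquad \mathbf c_{a,s}=\mathbf K\ \text{ if }s=h(a).
\]
All bonuses are zero.

\paragraph{Dynamic programming transitions} A state $q$ at $s$ and a state $q'$ at a child $s'$ are compatible if the following hold.
\begin{enumerate}[itemsep=0pt]
\item Their labelings agree on $X_s\cap X_{s'}$.
\item Every agent of $q'$ whose home is not $s'$ belongs to $A(q)$.
\item For $a\in A(q)$, the counter $\mathbf c_{a,s'}$ stored in $q$ equals the one stored in $q'$ if $a\in A(q')$, and is zero otherwise.
\end{enumerate}
This defines a system of load $\omega$ that obeys the home rule.

\paragraph{Correctness} A run $z$ defines one labeling of $G'$. It obeys all the rules, because every edge lies in a bag. Let $a$ appear in $z$, and let $S_a$ be the set of vertices with agent $a$. Following the pointers $\pi$ from any vertex of $S_a$ leads to $r_a$ inside $S_a$. So $S_a$ is connected and meets the compactness constraint.

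Every $v\in S_a$ is counted exactly once, at $\mathrm{top}(v)$. Hence $\mathbf u(S_a)=\mathbf K$ and $f_a(z)=\ell(S_a)$. By Lemma~\ref{lem:profiles}(a), the sets $S_a$ of the satisfied agents form a districting of weight at least $\val(z)$.

Conversely, let $\mathcal T$ be a districting carried by $G'$. For each $S\in\mathcal T$, the nodes whose bags meet $S$ form a subtree of $T$. Each node lies in at most $\omega$ of these subtrees, so their intersection graph has treewidth less than $\omega$. By Fact~\ref{fact:depth}, some $\mathcal T'\subseteq\mathcal T$ has weight at least $(1-\eps)w(\mathcal T)$ and an intersection graph of treedepth at most $D$. Here $D\ge1$ depends only on $\omega$ and $\eps$.

For each $S\in\mathcal T'$, choose an agent as follows. Its profile is given by Lemma~\ref{lem:profiles}(b), and its home is the highest node whose bag meets $S$. Its root is a center of $G'[S]$. For weak radius, $\gamma_a$ is a vertex within distance $k$ in $G$ of all of $S$. These agents are distinct because their roots are. Label each $S$ along a breadth-first tree of $G'[S]$ from its root, and fill in the counters. This gives a perfect run $x$ of depth at most $D$ with $p(x)\ge(1-\eps)^2w(\mathcal T)$.

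Lemma~\ref{lem:key} with $\eta=\eps/D$ therefore returns a run $z$ with
\[
\val(z)\ge(1/2-\eps)(1-\eps)^2\,w(\mathcal T)\ge(1/2-2\eps)\,w(\mathcal T).
\]

\paragraph{Running time} There are polynomially many agents and labels. A state consists of at most $\omega$ labels and $9\omega$ integers of size $O(n)$. The system thus has polynomial size, and the algorithm of Lemma~\ref{lem:key} runs on it in polynomial time. This proves Lemma~\ref{lem:tw}. \qed

\end{document}
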